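\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm,top=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dd}{\sqrt{-1}\partial\bar\partial}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Singular fibers and the K\"ahler-Ricci flow]{Singular fibers and type III solutions of the K\"ahler-Ricci flow: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Y.S. Zhang's theorem on the characteristic indexes of singular fibers in the presence of a type III K\"ahler-Ricci flow. It consists of one Bochner inequality and one integration, and shows that in Kodaira dimension one the curvature grows at least like $e^t$ on every fiber which is not a multiple of a smooth hypersurface.
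\end{abstract}

\maketitle

\section{Introduction}
This note is about \emph{the restrictions that a curvature bound along the K\"ahler-Ricci flow places on the singular fibers of the underlying manifold}. Its purpose is to give a short and elementary proof of the main theorem of \cite{Z18}.

Let $X$ be a compact connected K\"ahler manifold of dimension $n\ge2$ with semi-ample canonical bundle. For any K\"ahler metric $\omega_0$, the flow
\begin{equation}\label{flow}
\partial_t\omega=-Ric(\omega)-\omega,\qquad \omega(0)=\omega_0,
\end{equation}
exists for all $t\ge0$ \cite{C,TZ,Ts}. In Hamilton's terminology \cite{Ha}, the solution is of type III if $|Rm(\omega(t))|_{\omega(t)}$ is bounded on $X\times[0,\infty)$, and of type IIb otherwise. A suitable pluricanonical system defines a fibration with connected fibers
$$f:X\to X_{can}\subset\mathbb{CP}^N,$$
and a multiple $\chi$ of the Fubini-Study form satisfies $f^*\chi\in2\pi c_1(K_X)$. Tosatti and Y.G. Zhang \cite{ToZ} determined the singularity type outside the following case:
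\begin{itemize}
\item[($\star$)]\emph{$n\ge3$, $0<kod(X)<n$, the general fiber of $f$ is a finite quotient of a torus, and singular fibers occur.}
\end{itemize}

Suppose from now on that $kod(X)=1$. Then $X_{can}$ is a smooth curve and each fiber $X_s=f^*s$ is a divisor. Its singularities are measured by its characteristic index $(\beta,N)$, whose definition is recalled in Section \ref{pf}. The theorem in question is the following.

\begin{thm}[{\cite[Theorem 1.3]{Z18}}]\label{main}
Let $K_X$ be semi-ample and $kod(X)=1$. If \eqref{flow} has a type III solution, then each singular fiber of $f$ has characteristic index $(\frac1m,1)$, where $m$ is a positive integer depending on the fiber.
\end{thm}

It is stated in \cite{Z18} under the hypothesis ($\star$), which we shall not need. The proof there combines Gromov-Hausdorff convergence of the flow, the asymptotics of the generalized K\"ahler-Einstein metric on $X_{can}$, and Naber-Tian's orbifold theorem for collapsed limits. It also gives a stronger, local statement \cite[Theorem 2.1]{Z18}: near a fiber of any other index, the supremum of the sectional curvature tends to infinity.

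Recently Y.S. Zhang \cite[Theorem 1.2, Remark 4.2]{Z26} found a second proof of Theorem \ref{main}, which shows that every fiber is a multiple of a smooth one. He observes that a type III solution forces $c_2(X)=0$, and applies the structure theory of Iwai-Matsumura \cite{IM}. One can also combine \cite[Proposition 2.1]{Z26}, which says that $T_X$ is numerically flat on the fibers, with a result of H\"oring \cite[Lemma 2.1]{Ho}. Both routes rest on the theory of nef vector bundles of Demailly-Peternell-Schneider \cite{DPS}.

Our proof uses no estimate or convergence theorem for the flow, no theory of nef bundles, and no resolution of singularities beyond the blow-up of one point. The flow enters only through the class $[\omega(t)]$. We obtain the local statement as well, together with a blow-up rate; see Theorem \ref{local}.

Two ideas come from earlier work. Comparing an upper curvature bound with the shrinking volume of a subvariety of a fiber is the idea behind \cite[Proposition 1.4]{ToZ}, where the subvariety is a rational curve. The integration below is a quantitative form of the principle that a nonzero section of the dual of a nef bundle has no zeros \cite[Proposition 1.16]{DPS}, which is also applied to fibrations in \cite{Ho}. We prove what we need of it directly, blowing up a point as one does for Seshadri constants. The main simplification is the choice of the section, \eqref{sigma} below, which deals with reducible, non-reduced and singular fibers all at once.

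\section{Proofs}\label{pf}
We first recall the characteristic index, as in \cite[Section 2]{Z18}. Take a log resolution $\nu:Y\to X$ of a fiber $X_s$, and write $\nu^*X_s=\sum a_jE_j$ and $K_Y=\nu^*K_X+\sum k_jE_j$. Then $\beta=\min_j\frac{k_j+1}{a_j}$, and $N$ is the largest number of divisors $E_j$ that attain this minimum and have a common point. The pair $(\beta,N)$ is independent of $\nu$. If $X_s=mF$ with $F$ a smooth hypersurface, then $\nu$ can be taken to be the identity, and $(\beta,N)=(\frac1m,1)$.

Hence Theorem \ref{main} and \cite[Theorem 2.1]{Z18} both follow at once from the next result.

\begin{thm}\label{local}
Let $K_X$ be semi-ample and $kod(X)=1$. Suppose that the fiber $X_{s_0}$ is not a multiple of a smooth hypersurface. Then for every solution $\omega(t)$ of \eqref{flow} there is a constant $c>0$ such that
$$\max_{X_{s_0}}sec_{\omega(t)}\ge ce^t\qquad\text{for all }t\ge0.$$
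Here the maximum is taken over all real $2$-planes in $T_xX$ with $x\in X_{s_0}$.
\end{thm}

We shall write down a holomorphic tensor that vanishes at some point of a component of the fiber, but not on the whole component. Such a zero costs a fixed amount of total curvature, while the class of $\omega(t)$ on the fiber shrinks like $e^{-t}$. Besides local computations, we use three textbook facts (see \cite{GH,Vo}): the blow-up of a compact K\"ahler manifold at a point is K\"ahler; smooth exact forms integrate to zero over a compact analytic hypersurface; and the Poincar\'e dual of a divisor $D$ is $c_1(\mathcal O(D))$.

\begin{proof}[Proof of Theorem \ref{local}]
\emph{Step 1. A tensor with a zero.} Let $s$ be a coordinate on $X_{can}$ centered at $s_0$, and put $u=s\circ f$. This is a holomorphic function near $X_{s_0}$ whose divisor is $X_{s_0}$. Let $m$ be the \emph{smallest} multiplicity of a component of $X_{s_0}$, and let $F$ be a component of multiplicity $m$.

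There is a point $p\in F$ with $\ord_pu>m$. Indeed, near a point $x\in F$ write $u=h^mq$, where $h$ is a reduced equation of $F$. If $\ord_xu=m$, then $dh(x)\neq0$ and $q(x)\ne0$. If this held for all $x\in F$, then $F$ would be smooth and disjoint from the other components. Since the fiber is connected, we would have $X_{s_0}=mF$, contrary to the hypothesis.

Near $X_{s_0}$, consider the meromorphic section
\begin{equation}\label{sigma}
\sigma=\frac{(du)^{\otimes m}}{u^{m-1}}
\end{equation}
of $(T^*X)^{\otimes m}$. If $u$ has order $a$ along a component of the fiber, or at a point, then its partial derivatives have order at least $a-1$ there. So the coefficients of $\sigma$ have order at least
$$m(a-1)-(m-1)a=a-m.$$
Applied to the components, this shows that $\sigma$ is holomorphic. Applied to $p$, it shows that $\sigma(p)=0$. On the other hand, near a general point of $F$ there are coordinates with $u=(z^1)^m$, and then $\sigma=m^m(dz^1)^{\otimes m}$. Thus $\sigma$ does not vanish identically on $F$.

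\medskip
\emph{Step 2. The Bochner inequality.} We need the following standard computation.

\begin{lem}\label{bochner}
Let $\omega$ be a K\"ahler metric with $sec_\omega\le K$, where $K\ge0$, and let $u$ be a holomorphic function. Wherever $du\neq0$,
$$\dd\log|du|^2_\omega\ge Ric(\omega)-2(n-1)K\omega.$$
\end{lem}
\begin{proof}[Proof of Lemma \ref{bochner}]
At the given point choose holomorphic normal coordinates in which $u_i:=\partial u/\partial z^i$ vanishes for $i<n$. There $\partial_k\partial_{\bar l}g_{i\bar j}=-R_{i\bar jk\bar l}$, so differentiating $|du|^2_\omega=g^{i\bar j}u_i\overline{u_j}$ gives
$$\partial_k\partial_{\bar l}\log|du|_\omega^2=R_{n\bar nk\bar l}+\frac1{|u_n|^2}\sum_{i<n}u_{ik}\overline{u_{il}}.$$
The last term is a nonnegative Hermitian form, and $R_{n\bar nk\bar l}=R_{k\bar l}-\sum_{i<n}R_{i\bar ik\bar l}$. By the first Bianchi identity, the bisectional curvature determined by real unit vectors $v,v'$ equals $Rm(v,v',v',v)+Rm(v,Jv',Jv',v)$, which is at most $2K$. Hence $R_{i\bar ik\bar l}\le2Kg_{k\bar l}$ as Hermitian forms for each $i$, and the lemma follows.
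\end{proof}

\emph{Step 3. Integration over $F$.} Let $\rho:\hat X\to X$ be the blow-up at $p$, with exceptional divisor $E$, and let $\hat F$ be the strict transform of $F$. Fix a K\"ahler metric $\hat\omega$ on $\hat X$, a section $\tau$ of $\mathcal O(E)$ with divisor $E$, and a Hermitian metric on $\mathcal O(E)$. Its curvature form $\Theta\in2\pi c_1(\mathcal O(E))$ equals $-\dd\log|\tau|^2$ off $E$. The numbers
$$I=\int_{\hat F}\Theta\wedge\hat\omega^{n-2},\qquad I_0=\int_{\hat F}\rho^*\omega_0\wedge\hat\omega^{n-2}$$
do not depend on $t$, and both are positive. For $I_0$ this is clear. Since $p\in F$, the hypersurface $\hat F\ne E$ cuts out a nonzero effective divisor $D$ on $E$, and so
$$I=2\pi\int_Ec_1(\mathcal O(\hat F))\wedge\hat\omega^{n-2}=2\pi\int_D\hat\omega^{n-2}>0.$$

Now fix $t\ge0$ and any $K>\max\{0,\max_{X_{s_0}}sec_{\omega(t)}\}$. Choose a neighborhood $W$ of $X_{s_0}$ on which $\sigma$ is defined and $sec_{\omega(t)}\le K$. Because $\sigma(p)=0$, the quotient $(\sigma\circ\rho)/\tau$ is a holomorphic section of the bundle $\rho^*(T^*X)^{\otimes m}\otimes\mathcal O(-E)$ over $\rho^{-1}(W)$. Its squared norm
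$$w=\frac{|\sigma|^2_{\omega(t)}\circ\rho}{|\tau|^2}$$
is therefore smooth. By Step 1, the zeros of $w$ on the irreducible hypersurface $\hat F$ form a proper analytic subset, which has measure zero in $\hat F$.

On the dense open set lying over $\{u\ne0,\ du\neq0\}$ we have, omitting $\rho$,
$$\log w=m\log|du|^2_{\omega(t)}-(m-1)\log|u|^2-\log|\tau|^2.$$
There $\log|u|^2$ is pluriharmonic, so Lemma \ref{bochner} gives $\dd\log w\ge-\eta$, where
$$\eta=m\,\rho^*\big(2(n-1)K\omega(t)-Ric(\omega(t))\big)-\Theta.$$
For $\varepsilon>0$ the function $x\mapsto\log(e^x+\varepsilon)$ is convex and increasing, and hence
$$\dd\log(w+\varepsilon)\ge-\frac{w}{w+\varepsilon}\,\eta.$$
Both sides are smooth on $\rho^{-1}(W)$, so this inequality holds on all of $\rho^{-1}(W)$ by continuity. Wedge it with $\hat\omega^{n-2}$ and integrate over $\hat F$. The left side is exact and contributes zero. Letting $\varepsilon\to0$, we obtain by dominated convergence
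\begin{equation}\label{key}
\int_{\hat F}\eta\wedge\hat\omega^{n-2}\ge0.
\end{equation}

This integral depends only on the class of $\eta$. We have $[Ric(\omega(t))]=-[f^*\chi]$, so \eqref{flow} gives
$$[\omega(t)]=e^{-t}[\omega_0]+(1-e^{-t})[f^*\chi].$$
Since $f\circ\rho$ is constant on $\hat F$, the terms involving $\chi$ drop out, and \eqref{key} becomes
$$2m(n-1)Ke^{-t}I_0\ge I.$$
Thus $K\ge ce^t$, with $c=I/(2m(n-1)I_0)>0$. As $K$ was any number greater than $\max\{0,\max_{X_{s_0}}sec_{\omega(t)}\}$, Theorem \ref{local} follows.
\end{proof}

\begin{rem}
(i) The proof applies to any K\"ahler metric in a class $\delta[\omega_0]+\lambda[f^*\chi]$ with $\delta>0$, whether or not it comes from the flow. The maximum of its sectional curvature on $X_{s_0}$ is at least $c/\delta$.

(ii) An effective estimate of the blow-up speed is asked for in \cite[Remark 2.3(iv)]{Z18}. Theorem \ref{local} gives a lower bound whose exponent does not depend on the characteristic index. The rate $e^t$ is known to be exact near regular fibers that are not finite quotients of tori \cite{FZ}. We do not claim that it is exact on singular fibers.

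(iii) On a minimal elliptic surface of Kodaira dimension one, the characteristic index does not rule out fibers of types $\mathrm I_0^*$, $\mathrm{II}^*$, $\mathrm{III}^*$ and $\mathrm{IV}^*$ \cite[Remark 2.3(iii)]{Z18}. Theorem \ref{local} does. It thus recovers, without Kodaira's table, the part of \cite[Theorem 1.6]{ToZ} which says that a type III solution allows only singular fibers of type $m\mathrm I_0$.
\end{rem}

\end{document}
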